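# Gaussian tails in the local semicircle law for Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Wigner matrix with subgaussian entries we prove that $N\eta\,(m_N-m_{\rm sc})(E+i\eta)$ is subgaussian, uniformly in $N$, $E\in\mathbb R$ and $\eta>0$. In the real symmetric and complex Hermitian classes we also prove that the number of eigenvalues in any interval differs from its semicircle value $\mu$ by more than $t$ with probability at most $2\exp(-ct^2/\log(2+\mu/t))$. In particular, large spectral gaps have the Gaussian tail expected by Erdős, Schlein and Yau. No smoothness, moment matching or functional inequality is assumed.

## 1. Introduction

Fix $K\ge1$. A *Wigner matrix* is an $N\times N$ Hermitian matrix $W=(x_{ij})$ whose entries $x_{ij}$, $i\le j$, are independent and satisfy
$$\mathbb E x_{ij}=0,\quad \mathbb E e^{|x_{ij}|^2/K^2}\le2\quad(i\le j),\qquad \mathbb E|x_{ij}|^2=1\quad(i<j).$$
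The entries may be discrete and need not be identically distributed. One result uses the usual symmetry condition:

**(S)** Either all entries are real, or $\mathbb E x_{ij}^2=0$ for all $i<j$.

The matrices considered by Erdős, Schlein and Yau [1] satisfy all these conditions.

Let $H=W/\sqrt N$ and $m_N(z)=N^{-1}\operatorname{Tr}(H-z)^{-1}$. Let $m_{\rm sc}$ be the Stieltjes transform of $\varrho_{\rm sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. For an interval $I$, let $\mathcal N_I$ be the number of eigenvalues of $H$ in $I$, and let $\mu_I=N\int_I\varrho_{\rm sc}$. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $K$.

### 1.1 Previous results

The first main theorem of [1] (Theorem 3.1) states that, in the bulk, for small $\delta$ and $C/N\le\eta\le1$,
$$\mathbb P\big(|m_N-m_{\rm sc}|(E+i\eta)\ge\delta\big)\le Ce^{-c\delta\sqrt{N\eta}}. \tag{1.1}$$
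The second (Theorem 3.3) bounds the probability of a gap of length $s/N$ at a bulk energy by $Ce^{-c\sqrt s}$. The constants in both also depend on the distance to the edges. The authors note that the expected decay for gaps is Gaussian.

The strongest later results that I know of are as follows. Here $t$ denotes the size of $N\eta|m_N-m_{\rm sc}|$ or of $|\mathcal N_I-\mu_I|$.

* Erdős, Yau and Yin [2] obtained tails $\exp(-ct^a)$, with a small $a>0$, for $t\ge(\log N)^{C\log\log N}$.
* Cacciapuoti, Maltsev and Schlein [3] removed the logarithmic corrections from the moment bounds for $m_N-m_{\rm sc}$. Götze, Naumov, Tikhomirov and Timushev [4] proved $\mathbb E|m_N-m_{\rm sc}|^p\le(Cp/N\eta)^p$ for $p\lesssim\log N\lesssim N\eta$. This gives an exponential tail for $t\lesssim\log N$.
* Tao and Vu [5] proved the tail $N^{O(1)}\exp(-ct^a)$ for $\mathcal N_I$. They state that one can take $a=2/5-o(1)$ for subgaussian entries matching three moments of the GUE, and $a=1$ with four matching moments. They ask for the best exponent.
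* Bourgade, Lopatto and Zeitouni [6] proved Gaussian decay, with the sharp constant, for individual bulk eigenvalues. Their range corresponds to $t=O(\log N)$, that is, to polynomially small probabilities.
* Under a log-Sobolev inequality, the method of Guionnet and Zeitouni [7] gives concentration of $m_N$ with tail $\exp(-ct^2\eta^2)$. This has the right order only on the macroscopic scale.
* Nguyen [8] proved overcrowding bounds with exponent quadratic in the number of eigenvalues. For general entries they carry an additive error.

A local law with Gaussian tails was proved for $\beta$-ensembles by Bourgade, Mody and Pain [9]. Their proof uses the explicit joint density of the eigenvalues.

### 1.2 New results

**Theorem 1.** For every Wigner matrix and all $E\in\mathbb R$, $\eta>0$ and $t\ge0$,
$$\mathbb P\Big(|m_N(E+i\eta)-m_{\rm sc}(E+i\eta)|\ge\frac t{N\eta}\Big)\le2e^{-ct^2}.$$

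Thus the right side of (1.1) improves to $2e^{-c\delta^2(N\eta)^2}$, with no restriction on $E$, $\eta$ or $\delta$. Equivalently, $\mathbb E|m_N-m_{\rm sc}|^p\le(C\sqrt p/N\eta)^p$ for all $p\ge1$.

**Theorem 2.** Assume (S). For every interval $I\subset\mathbb R$, bounded or not, and every $t>0$,
$$\mathbb P\big(|\mathcal N_I-\mu_I|\ge t\big)\le2\exp\Big(-\frac{ct^2}{\log(2+\mu_I/t)}\Big).$$
Without (S), the same bound holds for $t\ge C\log(2+\mu_I)$.

For subgaussian entries this answers the question of Tao and Vu: every exponent $a<2$ is admissible, without moment matching.

**Corollary 3.** For every Wigner matrix and every interval $I$,
$$\mathbb P(\mathcal N_I=0)\le2e^{-c\mu_I^2},\qquad \mathbb P(\mathcal N_I\ge k)\le2e^{-ck^2}\quad(k\ge2\mu_I).$$
In particular, if $|E|\le2-\kappa$ and $0\le s\le N$, then $(E,E+s/N)$ contains no eigenvalue with probability at most $2e^{-c(K,\kappa)s^2}$. Under (S), also $\mathbb E(\mathcal N_I-\mu_I)^2\le C\log(2+\mu_I)$.

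*Proof.* Apply Theorem 2 with $t=\mu_I$ and with $t=k/2$. When $\mu_I$ or $k$ is bounded, the corresponding claim is trivial for small $c$. For the second moment, integrate the tail bound. ∎

**Sharpness and scope.**

* The exponent $t^2$ in Theorem 1 is optimal, because $N\eta(m_N-m_{\rm sc})$ has a nondegenerate Gaussian limit on mesoscopic bulk scales [10].
* The logarithm in Theorem 2 is necessary, by the central limit theorem for the GUE counting function [11].
* The exponent $\mu_I^2$ is optimal, because the gap probability of the sine process is $\exp(-(\pi^2/8+o(1))\mu^2)$ [12].
* Subgaussian tails cannot be replaced by tails $e^{-|x|^\alpha}$ with $\alpha<2$, because macroscopic deviations then have speed $N^{1+\alpha/2}$ [13].

We do not identify the constants $c$. We also do not treat the Wegner and level repulsion estimates of [1], which concern scales below $1/N$ and smooth entries.

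### 1.3 Method

We reveal $W$ one row at a time. If $W_n$ is the $n\times n$ minor, we show that $z+\operatorname{Tr}(W_n-z)^{-1}$ stays close to $w$ along the line $z_n=w+n/w$.

Each new row enters through a quadratic form, which is atypical with probability about $e^{-cN\eta}$. A proof that discards this event cannot reach $e^{-c(N\eta)^2}$. We keep it, and use the deterministic bound on the effect of one row. The process is stopped only when the trace itself deviates.

Characteristics have been used to prove local laws along continuous flows, for example in [14, 15]. Row-by-row martingales are classical [16]. The only non-elementary input to the proofs is the Hanson–Wright inequality.

## 2. Two probabilistic lemmas

We write $\|X\|_p$ for the $L^p$ norm, and $\|B\|$, $\|B\|_{\rm HS}$ for the operator and Hilbert–Schmidt norms. We use Markov's inequality in the form $\mathbb P(|X|>e\|X\|_p)\le e^{-p}$. When proving a bound $Ce^{-p}$ we may assume $p\ge1$. A probability bound $Ce^{-s}$ implies the bound $2e^{-cs}$.

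**Lemma 4.** Let $\mathbf a\in\mathbb C^n$ have independent centered entries with $\mathbb E|a_i|^2=1$ and $\mathbb Ee^{|a_i|^2/K^2}\le2$. For every complex matrix $B$ and $p\ge1$,
$$\|\mathbf a^*B\mathbf a-\operatorname{Tr}B\|_p\lesssim\sqrt p\,\|B\|_{\rm HS}+p\|B\|.$$

*Proof.* The Hanson–Wright inequality [17] states that, for a real matrix $A$ and a real vector $\xi$ with independent centered entries satisfying $\mathbb Ee^{\xi_i^2/K^2}\le2$,
$$\mathbb P(|\xi^TA\xi-\mathbb E\xi^TA\xi|\ge t)\le2\exp\big(-c\min\{t^2/\|A\|_{\rm HS}^2,\ t/\|A\|\}\big).$$
This gives the stated moment bound for real quadratic forms.

Write $\mathbf a=\mathbf a'+i\mathbf a''$, and split $B$ entrywise into real and imaginary parts. The only terms not directly covered have the form $\sum_{i\ne j}A_{ij}a_i'a_j''$. Such a term is four times the average, over all subsets $S$, of $\sum_{i\in S,\,j\notin S}A_{ij}a_i'a_j''$. Each of these sums is a centered quadratic form in independent real variables, whose matrix is a block of $A$. Now use the triangle inequality. ∎

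**Lemma 5.** Let $(\mathcal F_n)$ be a filtration and $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$. Let $X_n$ be $\mathcal F_{n+1}$-measurable, and suppose that
$$(\mathbb E_n|X_n|^p)^{1/p}\le\alpha_n\sqrt p+\beta_np\qquad(p\ge1)$$
with deterministic $0\le\beta_n\le\alpha_n$. Then for $p\ge1$,
$$\Big\|\max_{k\le m}\Big|\sum_{n<k}(X_n-\mathbb E_nX_n)\Big|\Big\|_p\lesssim\sqrt p\,\Big(\sum_{n<m}\alpha_n^2\Big)^{1/2}+p\max_{n<m}\beta_n.$$

*Proof.* We may assume that $X_n$ is real and $\mathbb E_nX_n=0$. For $|s|\beta_n\le1/(4e)$, the inequality $p!\ge(p/e)^p$ gives
$$\mathbb E_ne^{sX_n}\le1+\sum_{p\ge2}\big[(2e|s|\alpha_n)^pp^{-p/2}+(2e|s|\beta_n)^p\big]\le e^{Cs^2\alpha_n^2}.$$
By Doob's inequality, the maximum exceeds $t$ with probability at most $2\exp(-c\min\{t^2/\sum\alpha_n^2,\ t/\max\beta_n\})$. Integrate this bound. ∎

## 3. Minors and characteristics

From now on we work with the unnormalized matrix $W$.

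### 3.1 Adding a row

For $0\le n\le N$, let $W_n$ be the top left $n\times n$ minor of $W$, and let $\mathcal F_n$ be the $\sigma$-field it generates. For $z$ in the upper half-plane $\mathbb C_+$ put
$$G_n(z)=(W_n-z)^{-1},\qquad f_n(z)=z+\operatorname{Tr}G_n(z),\qquad f_0(z)=z.$$
For $n<N$, write $\mathbf a=(x_{i,n+1})_{i\le n}$ and $x=x_{n+1,n+1}$, and put
$$F_n(z)=z-x+\mathbf a^*G_n(z)\mathbf a.$$
Then $\mathbb E_nF_n=f_n$. The Schur complement formula and logarithmic differentiation give
$$F_n=\frac{\det(z-W_{n+1})}{\det(z-W_n)}=\frac{-1}{(G_{n+1})_{n+1,n+1}},\qquad f_{n+1}=f_n-\frac{F_n'}{F_n}. \tag{3.1}$$
Both $f_n$ and $F_n$ map $\mathbb C_+$ to itself. With $\eta=\operatorname{Im}z$, the spectral theorem gives
$$|f_n'|\le1+\|G_n\|_{\rm HS}^2=\frac{\operatorname{Im}f_n}\eta,\qquad|F_n'|\le\frac{\operatorname{Im}F_n}\eta, \tag{3.2}$$
$$2\eta^2\|G_n^2\|_{\rm HS}^2=\frac{\operatorname{Im}f_n}\eta-\operatorname{Re}f_n'. \tag{3.3}$$
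For (3.3), sum the identity $|g|^2-\operatorname{Re}(g^2)=2(\operatorname{Im}g)^2=2\eta^2|g|^4$, where $g=(\lambda-z)^{-1}$, over the eigenvalues $\lambda$. To compare nearby spectral parameters we use
$$|z'-z|\le\eta/2\ \Longrightarrow\ |\lambda-z'|\ge|\lambda-z|/2\quad\text{for all }\lambda\in\mathbb R. \tag{3.4}$$

### 3.2 Characteristics

The map $w\mapsto w+N/w$ is a conformal bijection from $\mathcal O=\{w\in\mathbb C_+:|w|^2>N\}$ onto $\mathbb C_+$. Its inverse is
$$\omega(z)=z+\sqrt N\,m_{\rm sc}(z/\sqrt N)=z+\int\frac{\sigma(d\lambda)}{\lambda-z}.$$
Here $\sigma$ is the semicircle measure of mass $N$, with density $q(\lambda)/\pi$, where $q(\lambda)=\sqrt{(N-\lambda^2/4)_+}$.

For $w\in\mathcal O$ and $0\le n\le N$, define the following deterministic functions of $w$:
$$v=\operatorname{Im}w,\qquad\theta=\frac v{|w|},\qquad y_n=1-\frac n{|w|^2},\qquad z_n=w+\frac nw,$$
$$\eta_n=\operatorname{Im}z_n=vy_n,\qquad L_n=v\eta_n,\qquad J_n=\frac{dz_n}{dw}=1-\frac n{w^2},$$
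$$j_n=y_n+\theta,\qquad\rho_n=\frac{\eta_n}{j_n}=\Big(\frac1v+\frac1{|w|y_n}\Big)^{-1}.$$
In the bulk, $L_N$ is comparable to the quantity $N\eta$ of Section 1. Moving $w$ by $\rho_n$ moves $z_n$ by about $\eta_n$. The numbers $y_n,\eta_n,L_n,j_n,\rho_n$ all decrease with $n$.

We will use the identities
$$\frac1{y_n}=\frac{L_n}{\eta_n^2},\qquad\frac1{|w|}=\frac{\theta\eta_n}{L_n},\qquad\frac1{|w|^2y_n}=\frac{\theta^2}{L_n},\qquad L_n-L_{n+1}=\theta^2. \tag{3.5}$$
The last one and comparison with an integral give
$$\sum_{n<m}\frac{\theta^2}{L_n}\Big(\frac{L_m}{L_n}\Big)^\alpha\le\frac1\alpha\qquad(\alpha>0,\ m\le N). \tag{3.6}$$
Direct computation gives $|J_n|^2=y_n^2+4(1-y_n)\theta^2$ and $|J_n-y_n|=2(1-y_n)\theta$. Hence
$$j_n/2\le\max(y_n,\theta)\le|J_n|\le2j_n,\qquad|J_n-y_n|\le2\theta. \tag{3.7}$$

The random quantity to be controlled is
$$D_n(w)=f_n(z_n)-w,\qquad D_0=0.$$
By scaling, Theorem 1 is equivalent to
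$$\mathbb P(\eta_N|D_N(w)|\ge t)\le2e^{-ct^2}\qquad(w\in\mathcal O,\ t\ge0). \tag{3.8}$$

## 4. Proof of Theorem 1

### 4.1 A stopping time

Let $\delta\in(0,1/4]$ be a small constant. It is fixed in Proposition 8, and until then no implicit constant depends on it. Let $\ell_0\ge8/\delta$ be a large constant, chosen after $\delta$.

Fix $w_*\in\mathcal O$ with $\ell:=L_N(w_*)\ge\ell_0$. Consider the ray
$$\Gamma=\{w_*+ru:r\ge0\},$$
where $u=e^{i\pi/4}$ if $\operatorname{Re}w_*\ge0$, and $u=e^{3i\pi/4}$ otherwise. Along $\Gamma$ we have $\partial_rv=1/\sqrt2$ and $\partial_r|w|\ge1/\sqrt2$. So $v,y_n,\eta_n,L_n,\rho_n$ are nondecreasing in $r$, and
$$\partial_r\log L_n=\frac{\sqrt2}v+\frac{2(1-y_n)}{|w|y_n}\,\partial_r|w|.$$
Since $y_n\ge y_N$ and $\rho_n^{-1}\le\frac2v+\frac{1-y_n}{|w|y_n}$, it follows that
$$\frac1{2\rho_n}\le\partial_r\log L_n\le\partial_r\log L_N. \tag{4.1}$$

For $w\in\Gamma$ put
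$$\varepsilon_n=\delta\,(\ell/L_n)^{2/3},\qquad\gamma_n=\big(\theta/j_n+\sqrt{\varepsilon_n}\big)^{1/2}.$$
Since $L_n\ge\ell$ and $j_n\le2$,
$$8/L_n\le\varepsilon_n\le\delta,\qquad L_n^{-1/2}\le\gamma_n\le2,\qquad\theta\le2\gamma_n. \tag{4.2}$$
Define the stopping time
$$\tau=\min\{n\le N:\ |D_n(w)|>\varepsilon_nv\text{ for some }w\in\Gamma\},$$
with $\min\emptyset=\infty$.

### 4.2 One step

In the next two lemmas, $w\in\Gamma$, $n<N$, and we work on the event $\{n<\tau\}\in\mathcal F_n$. We often omit the subscript $n$.

**Lemma 6.** At every point $z$ of the segment $[z_n,z_{n+1}]$,
$$\|G\|\lesssim\frac1\eta,\qquad|f'|\le1+\|G\|_{\rm HS}^2\lesssim\frac L{\eta^2},\qquad\|G^2\|_{\rm HS}^2\lesssim\frac{\gamma^2L}{\eta^4},\qquad|f''|\lesssim\frac{\gamma L}{\eta^3},$$
$$|f-w|\le2\varepsilon v,\qquad|f'-1/J|\lesssim\sqrt\varepsilon/y.$$
In particular, $|f|\ge|w|/2$, $\operatorname{Im}f\le2v$ and $|f'/f|\lesssim\theta/\eta$.

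*Proof.* First take $z=z_n$. At every point of $\Gamma$ we have $\operatorname{Im}f(z_n)\le2v$. By (3.2),
$$|f'(z_n)|\le1+\|G\|_{\rm HS}^2\le2/y,\qquad|f''(z_n)|=2|\operatorname{Tr}G^3|\le4/(y\eta).$$
Since $j^2/(y\eta)=v/\rho^2$ and $1/(|w|y)\le1/\rho\le v/\rho^2$, we get, everywhere on $\Gamma$,
$$|D''(w)|=|J^2f''(z_n)+2nw^{-3}f'(z_n)|\lesssim v/\rho^2.$$

Put $h=\sqrt\varepsilon\,\rho\le v$. Between $w$ and $w+hu$, the function $v$ at most doubles, $\rho$ increases and $\varepsilon$ decreases. Taylor's formula therefore gives
$$|D'(w)|\lesssim\frac{\varepsilon v}h+\frac{hv}{\rho^2}=\frac{2\sqrt\varepsilon\,v}\rho=\frac{2\sqrt\varepsilon\,j}y.$$
Since $D'=Jf'(z_n)-1$, (3.7) yields $|f'(z_n)-1/J|\lesssim\sqrt\varepsilon/y$. Now (3.3) and (3.7) give
$$2\eta^2\|G^2\|_{\rm HS}^2\le\frac\varepsilon y+\Big|\frac1y-\frac1J\Big|+\Big|\frac1J-f'(z_n)\Big|\lesssim\frac{\gamma^2}y=\frac{\gamma^2L}{\eta^2}.$$

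For general $z$ on the segment, $|z-z_n|\le1/|w|\le\eta/L$. The norm bounds persist by (3.4), and $|f''|\le2\|G\|_{\rm HS}\|G^2\|_{\rm HS}$. Also $|f'|\le8/y$ on the segment. Hence
$$|f(z)-f(z_n)|\le8v/L\le\varepsilon v,\qquad|f'(z)-f'(z_n)|\lesssim\eta^{-2}\le\varepsilon/y.$$
This proves the remaining bounds. ∎

Define, with all functions evaluated at $z_{n+1}$ and arguments taken in $(0,\pi)$,
$$\chi_n=\frac{F_n}{f_n}-1,\qquad\nu_n=\frac{F_n'}{F_n}-\frac{f_n'}{f_n},\qquad\phi_n=\arg F_n-\arg f_n.$$

**Lemma 7.** With $L^p$ norms taken conditionally on $\mathcal F_n$, for all $p\ge1$,
$$\|\chi\|_p\lesssim\theta\big(\sqrt{p/L}+p/L\big), \tag{4.3}$$
$$\eta\|\nu\|_p+\|\operatorname{Im}\chi\|_p+\|\phi\|_p\lesssim\theta\big(\gamma\sqrt{p/L}+p/L\big). \tag{4.4}$$
Moreover,
$$\eta\,|\mathbb E_n\nu|\lesssim\gamma\theta^2/L,\qquad\mathbb E_n\phi=-\tfrac12\operatorname{Im}\mathbb E_n\chi^2+O(\theta^2L^{-3/2}). \tag{4.5}$$

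*Proof.* Let $\chi'$ denote the $z$-derivative of $F/f$. Then
$$\chi=\frac{\mathbf a^*G\mathbf a-\operatorname{Tr}G-x}f,\qquad\chi'=\frac{\mathbf a^*G^2\mathbf a-\operatorname{Tr}G^2}f-\frac{f'}f\chi,\qquad(1+\chi)\nu=\chi'.$$
We have $1/|f|\lesssim\theta\eta/L$ and $\theta\le2\gamma$. So Lemmas 4 and 6 give (4.3), and they bound $\eta\|\chi'\|_p$ by the right side of (4.4).

Next,
$$\operatorname{Im}\chi=\mathbf a^*B\mathbf a-\operatorname{Tr}B-x\operatorname{Im}(1/f),\qquad B=\tfrac1{2i}\big(G/f-(G/f)^*\big).$$
The eigenvalues of $B$ are $\operatorname{Im}(g/f)$, where $g$ runs over the eigenvalues of $G$. They satisfy
$$|\operatorname{Im}(g/f)|\le\frac{\operatorname{Im}g}{|f|}+\frac{|g|\operatorname{Im}f}{|f|^2}\lesssim\frac{\eta|g|^2+\theta|g|}{|w|}.$$
Also $|\operatorname{Im}(1/f)|\lesssim\theta/|w|$. By Lemma 6,
$$\|B\|_{\rm HS}+|\operatorname{Im}(1/f)|\lesssim\theta\gamma L^{-1/2},\qquad\|B\|\lesssim\theta/L.$$
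Lemma 4 now gives the bound on $\operatorname{Im}\chi$.

Let $\Omega=\{|\chi|>1/2\}$. By (4.3) with $p=cL/\theta$, its conditional probability is at most $Ce^{-cL/\theta}$. Hence, for all $p\ge1$,
$$\|\mathbf 1_\Omega\|_p\le Ce^{-cL/(\theta p)}\lesssim\theta p/L.$$
By (3.2), we always have $|\nu|\le2/\eta_{n+1}\le4/\eta$. Therefore
$$\eta|\nu|\le2\eta|\chi'|+4\cdot\mathbf 1_\Omega,\qquad|\phi|\le2|\operatorname{Im}\chi|+\pi\mathbf 1_\Omega.$$
This proves (4.4).

Since $\mathbb E_n\chi'=0$, we have $|\mathbb E_n\nu|=|\mathbb E_n\chi\nu|\le\|\chi\|_2\|\nu\|_2$. This gives the first part of (4.5). For the second, note that
$$\phi=\operatorname{Im}(\chi-\chi^2/2)+O(|\chi|^3)$$
holds both on and off $\Omega$. Now use $\mathbb E_n\chi=0$ and (4.3). ∎

### 4.3 One characteristic

For $w\in\Gamma$ and $m\le N$, put
$$U_m=\eta_m\max_{k\le\min(m,\tau)}|D_k(w)|.$$

**Proposition 8.** If $\delta$ is small enough, depending only on $K$, then
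$$\|U_m\|_p\lesssim\sqrt p+p/L_m\qquad(p\ge1).$$

*Proof.* Let $n<\min(\tau,N)$. By (3.1),
$$D_{n+1}=f_n(z_{n+1})-w-(f_n'/f_n)(z_{n+1})-\nu_n.$$
We expand about $z_n$, using $z_{n+1}-z_n=1/w$. By Lemma 6, on the segment we have $|f_n''|\lesssim\gamma_nL_n/\eta_n^3$ and
$$|(f_n'/f_n)'|\le|f_n''/f_n|+|f_n'/f_n|^2\lesssim\gamma_n\theta/\eta_n^2.$$
Since $f_n(z_n)=w+D_n$, it follows that
$$D_{n+1}=D_n+\frac{f_n'(z_n)}{w(w+D_n)}D_n-\nu_n+O\Big(\frac{\gamma_n\theta^2}{\eta_nL_n}\Big).$$
By Lemma 6, (3.5), (4.2) and $|w^2-n|\ge L_n/\theta^2$,
$$\frac{f_n'(z_n)}{w(w+D_n)}=\frac1{w^2-n}+O\Big(\frac{\sqrt{\varepsilon_n}\,\theta^2}{L_n}\Big)=\frac1{w^2-n-1}+O\Big(\frac{\sqrt{\varepsilon_n}\,\theta^2}{L_n}\Big).$$
Now $1+(w^2-n-1)^{-1}=J_n/J_{n+1}$. Multiply the recursion by $J_{n+1}$, and use $|J_{n+1}|\le2\eta_n/\rho_n$ and (4.5). This gives
$$J_{n+1}D_{n+1}=J_nD_n-J_{n+1}(\nu_n-\mathbb E_n\nu_n)+O\Big(\frac{\theta^2}{\rho_nL_n}\big(\sqrt{\varepsilon_n}\,U_n+\gamma_n\big)\Big).$$

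For $k\le m$, (3.7) gives $\eta_m|D_k|\le2\rho_m|J_kD_k|$. Summing the recursion, we obtain
$$U_m\lesssim M+\sum_{n<m}\frac{\rho_m}{\rho_n}\frac{\theta^2}{L_n}\big(\sqrt{\varepsilon_n}\,U_n+\gamma_n\big), \tag{4.6}$$
where
$$M=\max_{k\le m}\Big|\sum_{n<k}(X_n-\mathbb E_nX_n)\Big|,\qquad X_n=\mathbf 1_{\{n<\tau\}}\rho_mJ_{n+1}\nu_n.$$
For $n<m$ we have
$$\frac{\rho_m}{\rho_n}\le1,\qquad\frac{\rho_m}{\rho_n}\frac\theta{j_n}=\frac{L_m}{L_n}\frac\theta{j_m}\le\frac{L_m}{L_n},\qquad\sqrt{\varepsilon_n}\le\sqrt\delta\,\Big(\frac{L_m}{L_n}\Big)^{1/3}.$$
Hence $(\rho_m/\rho_n)^2\gamma_n^2\le2(L_m/L_n)^{1/3}$.

By (4.4) and (4.2), Lemma 5 applies with
$$\alpha_n=C\frac{\rho_m}{\rho_n}\frac{\theta\gamma_n}{\sqrt{L_n}},\qquad\beta_n=C\frac{\rho_m}{\rho_n}\frac\theta{L_n}.$$
By (3.6), $\sum_{n<m}\alpha_n^2\lesssim1$, so $\|M\|_p\lesssim\sqrt p+p/L_m$. Applying (3.6) also to the sum in (4.6) gives
$$\|U_m\|_p\le C_1(\sqrt p+p/L_m)+C_1\sqrt\delta\,\max_{n<m}\|U_n\|_p,$$
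with $C_1$ independent of $\delta$. Fix $\delta$ so that $C_1\sqrt\delta\le1/2$. Since $U_0=0$ and $L_n\ge L_m$ for $n<m$, induction gives $\|U_m\|_p\le2C_1(\sqrt p+p/L_m)$. ∎

### 4.4 Removing the stopping time

**Proposition 9.** If $\ell_0$ is large enough, then $\mathbb P(\tau\le N)\le Ce^{-c\ell^2}$.

*Proof.* For $k\ge0$ put $b_k=2^k\ell$ and $\delta_k=2^{-2k/3}\delta$. Let
$$\Gamma_k=\{w\in\Gamma:\ L_N(w)\le2b_k,\ \ b_k\log(L_N(w)/\ell)\in\mathbb Z\}.$$
Since $L_N$ increases strictly along $\Gamma$, we have $|\Gamma_k|\le(k+2)b_k$.

For $\tilde w\in\Gamma_k$, let $\mathcal B(k,\tilde w)$ be the event that some $n\le\min(\tau,N)$ satisfies
$$L_n(\tilde w)\ge b_k/2\quad\text{and}\quad|D_n(\tilde w)|>\tfrac14\delta_k\operatorname{Im}\tilde w.$$
Let $m\le N$ be the last index with $L_m(\tilde w)\ge b_k/2$. If there is none, the event is empty. Otherwise it implies $U_m(\tilde w)\ge\delta_kb_k/8$. Proposition 8 with $p=c\delta_k^2b_k^2\le L_m(\tilde w)^2$ gives
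$$\mathbb P(\mathcal B(k,\tilde w))\le C\exp(-c\,2^{2k/3}\ell^2).$$
So the union of all these events has probability at most $Ce^{-c\ell^2}$.

Suppose that none of them occurs and that $\tau=n\le N$. Take any $w\in\Gamma$, and choose $k$ with $b_k\le L_n(w)<2b_k$. Then $\varepsilon_n(w)\ge\delta_k/2$ and $L_N(w)<2b_k$. Let $\tilde w$ be the last point of $\Gamma_k$ at or before $w$. By (4.1),
$$\int_{\tilde w}^w\frac{dr}{2\rho_n}\le\log\frac{L_n(w)}{L_n(\tilde w)}\le\log\frac{L_N(w)}{L_N(\tilde w)}\le\frac1{b_k}.$$
Thus $L_n(\tilde w)\ge b_k/2$, and $v,y_n,\eta_n$ change by at most a factor $2$ between the two points. Since $\rho_n\le v$ and $|J_n|\le2\eta_n/\rho_n$, we also get
$$|w-\tilde w|\lesssim v/b_k,\qquad|z_n(w)-z_n(\tilde w)|\lesssim\eta_n/b_k.$$

Because $\mathcal B(k,\tilde w)$ does not occur, $|D_n(\tilde w)|\le\frac14\delta_k\operatorname{Im}\tilde w$. By (3.2) and (3.4), $|f_n'|\lesssim1/y_n$ on the segment between $z_n(\tilde w)$ and $z_n(w)$. Therefore
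$$|D_n(w)|\le\big(\delta_k/4+C/b_k\big)v\le\delta_kv/2\le\varepsilon_n(w)v,$$
where we used that $\delta_kb_k\ge\delta\ell_0$ is large. Since $w\in\Gamma$ was arbitrary, this contradicts $\tau=n$. ∎

### 4.5 Conclusion

Let $z=E+i\eta\in\mathbb C_+$ and $t\ge\ell_0$. Put $\ell=\eta\operatorname{Im}\omega(z)=L_N(\omega(z))$.

Suppose first that $t\le\ell$. Take $w_*=\omega(z)$. Proposition 8 with $p=ct^2$ and Proposition 9 give
$$\mathbb P\big(\eta|f_N(z)-\omega(z)|\ge t\big)\le\mathbb P(U_N(w_*)\ge t)+\mathbb P(\tau\le N)\le Ce^{-ct^2}. \tag{4.7}$$

Now suppose that $t>\ell$. The functions $h\mapsto h\operatorname{Im}\omega(E+ih)$ and $h\mapsto h\operatorname{Im}f_N(E+ih)$ are continuous and increasing, and the first has range $(0,\infty)$. Choose $\eta'>\eta$ with $\eta'\operatorname{Im}\omega(E+i\eta')=t$. By (4.7), outside an event of probability $Ce^{-ct^2}$,
$$|f_N-\omega|(E+i\eta')<t/\eta'.$$
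In that case, monotonicity, (3.2) and its analogue for $\omega$ give
$$|f_N'(E+ih)|+|\omega'(E+ih)|\le3t/h^2\qquad(0<h\le\eta').$$
Integrating from $\eta$ to $\eta'$ yields $\eta|f_N(z)-\omega(z)|<3t$.

In both cases, $\mathbb P(\eta|f_N(z)-\omega(z)|\ge3t)\le Ce^{-ct^2}$. For $t<\ell_0$ this is trivial. This proves (3.8), and hence Theorem 1. ∎

## 5. Proof of Theorem 2

Integrating Theorem 1 over scales would lose a logarithm. Instead we run the martingale argument for the logarithm of the determinant.

### 5.1 Diagonal resolvent entries

**Lemma 10.** Let $1\le i\le n\le N$, $z=E+i\eta\in\mathbb C_+$ and $T\ge1$. With probability at least $1-Ce^{-T}$,
$$|G_n(z)_{ii}|\lesssim\frac1{\sqrt n}\Big(1+\frac T{\eta\sqrt n}\Big).$$

*Proof.* The case $n=1$ follows from $\|G_1\|\le1/\eta$. Let $n\ge2$. After permuting indices we may assume $i=n$, so the entry equals $-1/F_{n-1}(z)$. Write $z=w+(n-1)/w$ with $w\in\mathbb C_+$ and $|w|^2>n-1$.

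By Theorem 1 for $W_{n-1}$, we have $|f_{n-1}(z)-w|\le|w|/4$ outside an event of probability $2e^{-c\eta^2|w|^2}$. When this bound holds, (3.2) and Lemma 4 bound the conditional $L^p$ norm of $F_{n-1}-f_{n-1}$ by $C(\sqrt{p|w|/\eta}+p/\eta)$. Taking $p=c\eta|w|$, we conclude that
$$\mathbb P\big(|F_{n-1}(z)|<\sqrt n/3\big)\le\mathbb P\big(|F_{n-1}(z)|<|w|/2\big)\le Ce^{-c\eta\sqrt n}.$$

Apply this at $E+i\eta'$, where $\eta'=\max\{\eta,T/(c\sqrt n)\}$. By (3.2), $|F_{n-1}'/F_{n-1}|\le1/\operatorname{Im}z$. Hence $|F_{n-1}(E+i\eta)|\ge(\eta/\eta')|F_{n-1}(E+i\eta')|$, and the claim follows. ∎

### 5.2 The logarithm of the determinant

For $w\in\mathcal O$ define, with principal logarithms,
$$Y_n(w)=\operatorname{Tr}\log(z_n-W_n)-n\log w-\frac{n^2}{2w^2}.$$
Then $Y_0=0$ and
$$Y_n'=-J_nD_n. \tag{5.1}$$
By (3.1), $\operatorname{Tr}\log(z-W_{n+1})-\operatorname{Tr}\log(z-W_n)=\log F_n(z)$. The branches agree, as one sees by letting $z\to i\infty$. It follows that
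$$Y_{n+1}-Y_n=\log F_n(z_{n+1})-\log w-\int_{z_n}^{z_{n+1}}(f_n(z)-w)\,dz. \tag{5.2}$$

**Proposition 11.** Let $w\in\mathcal O$ satisfy $\ell:=L_N(w)\ge\ell_0$. Let $0\le m\le N$ and
$$\Lambda=1+\log_+\frac{\min(y_m,\theta)}{y_N}.$$
If (S) holds or $\Lambda\le\ell$, then
$$\mathbb P\big(|\operatorname{Im}(Y_N(w)-Y_m(w))|>C\ell\big)\le Ce^{-c\ell^2/\Lambda}.$$

*Proof.* Use Section 4 with $w_*=w$. By Proposition 9 we may discard the event $\{\tau\le N\}$. All sums over $n$ below run over $m\le n<N$. The functions $f_n$, $f_n'$, $F_n$ and $G_n$ are evaluated at $z_{n+1}$.

*Expansion.* Put $\Delta=f_n-w$. By Lemma 6,
$$\log f_n-\log w=\Delta/w+O(\theta^2\varepsilon_n^2),$$
and the integral in (5.2) equals $\Delta/w-f_n'/(2w^2)+O(\theta^3/L_n^2)$. Hence
$$\operatorname{Im}(Y_{n+1}-Y_n)=\phi_n+\tfrac12\operatorname{Im}(f_n'/w^2)+O(\theta^2\varepsilon_n^2).$$
By (3.6), $\sum\theta^2\varepsilon_n^2\lesssim\ell$.

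Lemma 6 also gives $f_n'/w^2=(w^2-n)^{-1}+O(\sqrt{\varepsilon_n}\,\theta^2/L_n)$. By (3.7),
$$\Big|\operatorname{Im}\frac1{w^2-n}\Big|\le\frac{8\theta}{|w|^2(y_n+\theta)^2}.$$
The numbers $y_n$ have spacing $|w|^{-2}$. Comparison with an integral and (3.6) therefore give
$$\sum|\operatorname{Im}(f_n'/w^2)|\lesssim1. \tag{5.3}$$
It remains to bound $\sum\phi_n$.

*The martingale part.* By (3.5) and (3.6),
$$\sum\frac{\gamma_n\theta^2}{L_n}\lesssim1+\int_{y_N}^{y_m}\sqrt{\frac\theta{y+\theta}}\,\frac{dy}y\lesssim\Lambda. \tag{5.4}$$
Lemma 5, (4.4) and $\gamma_n\le2$ now give
$$\Big\|\sum\mathbf 1_{\{n<\tau\}}(\phi_n-\mathbb E_n\phi_n)\Big\|_p\lesssim\sqrt{p\Lambda}+p/\ell.$$
Take $p=\ell^2/\Lambda$. The sum is then $O(\ell)$ outside an event of probability $Ce^{-\ell^2/\Lambda}$.

*The drift.* By (4.5) and (3.6), it suffices to show that $\sum|\operatorname{Im}\mathbb E_n\chi_n^2|\lesssim\ell$. Lemma 7 and the Cauchy–Schwarz inequality give
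$$|\operatorname{Im}\mathbb E_n\chi_n^2|\le2\,\mathbb E_n\big[|\chi_n|\,|\operatorname{Im}\chi_n|\big]\lesssim\gamma_n\theta^2/L_n.$$
If $\Lambda\le\ell$, then (5.4) finishes the proof.

Suppose that $\Lambda>\ell$ and that (S) holds. We may now discard an event of probability $Ce^{-\ell}$. Put $\beta=1$ for real entries and $\beta=2$ otherwise. Put $V_n=1+\sum_i|(G_n)_{ii}|^2$. Expanding the square and using (S),
$$\mathbb E_n(F_n-f_n)^2=\frac2\beta\sum_{i\ne k}(G_n)_{ik}(G_n)_{ki}+O(V_n)=\frac2\beta f_n'+O(V_n).$$
Dividing by $f_n^2=w^2(1+O(\varepsilon_n))$, we get
$$\mathbb E_n\chi_n^2=\frac2\beta\frac{f_n'}{w^2}+O\Big(\frac{\varepsilon_n\theta^2}{L_n}+\frac{V_n}{|w|^2}\Big).$$
By (5.3) and (3.6), only $|w|^{-2}\sum V_n$ remains to be bounded.

If $n\le|w|^2/2$, then $V_n\lesssim1/y_n\le2$ by Lemma 6. For the other $n$, apply Lemma 10 with $T=\ell+2\log N$, and take a union bound over $n$ and $i$. Outside an event of probability $Ce^{-\ell}$,
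$$V_n\lesssim1+\frac{T^2}{\eta_n^2|w|^2}=1+\frac{T^2\theta^2}{L_n^2}.$$
By (3.6) and $|w|^2>N$, we get $|w|^{-2}\sum V_n\lesssim1+T^2/(N\ell)\lesssim\ell$. ∎

### 5.3 Counting eigenvalues

Let $\mathcal D=\sum_\lambda\delta_\lambda-\sigma$, where $\lambda$ runs over the eigenvalues of $W$. This signed measure has total mass zero. Let $I$ be an interval on the scale of $W$, and put $\mu=\sigma(I)$. We shall prove that, for $\ell\ge\ell_0$,
$$\mathbb P(|\mathcal D(I)|>C\ell)\le C\exp\Big(-\frac{c\ell^2}{\log(2+\mu/\ell)}\Big). \tag{5.5}$$
If (S) fails, we assume in addition that $\ell\ge C\log(2+\mu)$.

Theorem 2 follows by taking $\ell$ to be a small multiple of $t$, since it is trivial for bounded $t$. Every application of Proposition 11 below has $\Lambda\lesssim\log(2+\mu/\ell)$. So its hypothesis holds, and its exceptional probability is allowed in (5.5).

**Step 1: smoothing.** This step is a form of Pleijel's inequality [18]. For $|E|\le2\sqrt N$, choose $\zeta_E=E+i\eta$ with $\eta\operatorname{Im}\omega(\zeta_E)=\ell$. Put $w_E=\omega(\zeta_E)$. Let $A_E$ be either $(E,\infty)$ or $[E,\infty)$. We have
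$$Y_N(\omega(z))=\int\log(z-\lambda)\,\mathcal D(d\lambda),$$
because both sides vanish at $i\infty$ and have the same derivative, by (5.1).

For real $\lambda$ put $\alpha=\arg(\zeta_E-\lambda)\in(0,\pi)$. Then
$$\frac\eta{\lambda-\zeta_E}=-\sin\alpha\cos\alpha+i\sin^2\alpha,\qquad\big|\alpha-\sin\alpha\cos\alpha-\pi\mathbf 1_{A_E}(\lambda)\big|\lesssim\sin^2\alpha.$$
Integrating against $\mathcal D$, we obtain
$$\big|\operatorname{Im}Y_N(w_E)+\eta\operatorname{Re}D_N(w_E)-\pi\mathcal D(A_E)\big|\lesssim\eta\operatorname{Im}(f_N+\omega)(\zeta_E)\le2\ell+\eta|D_N(w_E)|.$$
By (3.8), with probability at least $1-2e^{-c\ell^2}$,
$$\pi\mathcal D(A_E)=\operatorname{Im}Y_N(w_E)+O(\ell). \tag{5.6}$$

**Step 2: half-lines.** Let $w\in\mathcal O$ satisfy $E=\operatorname{Re}z_N\in[-2\sqrt N,2\sqrt N]$. From $E=(2-y_N)\operatorname{Re}w$ and $N=(1-y_N)|w|^2$ we get
$$v^2(2-y_N)^2=|w|^2y_N^2+4q(E)^2.$$
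Consequently,
$$q(E)^2\le v^2\le|w|^2y_N^2+4q(E)^2. \tag{5.7}$$

Take $w=w_E$. If $\theta\ge2y_N$, then (5.7) gives $v\le3q(E)$. Since $\theta/y_N=v^3/(|w|\ell)$, in all cases
$$\frac\theta{y_N}\le2+\frac{27\,q(E)^3}{\sqrt N\,\ell}.$$
Put $s=\mu+\ell$. By (5.6) and Proposition 11 with $m=0$, the bound (5.5) holds with $\mathcal D(A_E)$ in place of $\mathcal D(I)$ whenever
$$q(E)^3\le10\sqrt N\,s. \tag{5.8}$$

Taking $E=\pm2\sqrt N$ controls the number of eigenvalues outside $(-2\sqrt N,2\sqrt N)$. We may therefore assume that $I$ has endpoints $E_1\le E_2$ in $[-2\sqrt N,2\sqrt N]$. Then $\mathcal D(I)=\mathcal D(A_{E_1})-\mathcal D(A_{E_2})$ for suitable open or closed half-lines. If both endpoints satisfy (5.8), we are done.

**Step 3: short intervals.** In the remaining case, $Q=\max\{q(E_1),q(E_2)\}$ satisfies
$$s<\frac{Q^3}{10\sqrt N}\le\frac{Q^2}{10}. \tag{5.9}$$
By concavity of $q$, we have $E_2-E_1\le2\pi\mu/Q$. The function $q^2$ has Lipschitz constant $\sqrt N$. So (5.9) gives $Q/2\le q\le2Q$ on $[E_1,E_2]$.

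Let $\mathcal C$ be the image under $\omega$ of the segment $[\zeta_{E_1},\zeta_{E_2}]$. By (5.7), $v\ge Q/2$ on $\mathcal C$. Hence $\eta_N\le2\ell/Q$ at both ends of the segment, and so along all of it. It follows that
$$y_N\le\frac{4\ell}{Q^2}\le\frac{Q}{2\sqrt N}\le\frac12.$$
Using (5.7) again, we find that on $\mathcal C$
$$|w|\asymp\sqrt N,\qquad v\asymp Q.$$
The segment has length $O(s/Q)$, and $|\omega'|=1/|J_N|\le1/\theta\lesssim\sqrt N/Q$ on it. So the length of $\mathcal C$ is $O(\sqrt N\,s/Q^2)$, which is also $O(Q)$ by (5.9).

Choose $m=N-\lceil Ns/Q^2\rceil$. Since $1\le Ns/Q^2\le N$, we have $0\le m<N$. On $\mathcal C$,
$$y_m=y_N+\frac{N-m}{|w|^2}\asymp\frac s{Q^2},\qquad\frac1{\rho_m}\lesssim\frac1Q+\frac{Q^2}{\sqrt N\,s}.$$
Therefore $\int_{\mathcal C}|dw|/\rho_m\lesssim1$.

Theorem 1 for $W_m$ gives $\|D_m(w)\|_p\lesssim\sqrt p/\eta_m$ (trivially so if $m=0$). By (5.1), (3.7) and Minkowski's inequality,
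$$\|Y_m(w_{E_1})-Y_m(w_{E_2})\|_p\le\int_{\mathcal C}|J_m|\,\|D_m\|_p\,|dw|\lesssim\sqrt p.$$
So this difference is $O(\ell)$ with probability at least $1-e^{-\ell^2}$.

At each endpoint $w_{E_i}$ we have $y_m/y_N=v^2y_m/\ell\lesssim s/\ell$. Proposition 11 thus applies with $\Lambda\lesssim\log(2+\mu/\ell)$. It gives
$$\operatorname{Im}(Y_N-Y_m)(w_{E_i})=O(\ell),\qquad i=1,2,$$
outside an event of the probability allowed in (5.5). Combining these three estimates with (5.6) gives $\mathcal D(I)=O(\ell)$. This proves (5.5), and hence Theorem 2. ∎
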